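\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The non-injective Assouad theorem by sorting distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of G.~C.~David says that every snowflake $(X,d^\epsilon)$, $0<\epsilon<1$, of a space of Nagata dimension $n$ has a Lipschitz light map to $\RR^n$, and that no smaller dimension will do. We give a short proof that starts from the definitions. At each scale, we send a point to the sorted list of its distances to the nearby members of a covering. This replaces the colored coverings and bump functions of the original proof, and lightness then comes from the pigeonhole principle.
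\end{abstract}

\maketitle

\section{Introduction}

How much of the geometry of a metric space can a map into Euclidean space retain? A classical answer is Assouad's theorem \cite{Assouad}: if $(X,d)$ is doubling and $0<\epsilon<1$, then the \emph{snowflake} $X^\epsilon=(X,d^\epsilon)$ is bi-Lipschitz equivalent to a subset of some $\RR^N$. David \cite{David} found a counterpart for maps that are allowed to fold the space. It applies to more spaces, and it identifies the best dimension of the target. The purpose of this note is to give a simpler proof of his theorem.

The hypothesis concerns coverings. A family of subsets of $X$ is \emph{$D$-bounded} if no member has diameter greater than $D$. It has \emph{$s$-multiplicity at most $m$} if no set of diameter at most $s$ meets more than $m$ members.

\begin{definition}\label{def:nagata}
We write $\dim_N(X)\leq n$, \emph{with constant $c>0$}, if for every $s>0$ there is a $cs$-bounded covering of $X$ with $s$-multiplicity at most $n+1$. The least integer $n\geq 0$ for which some constant works is the \emph{Nagata dimension} $\dim_N(X)$.
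\end{definition}

The conclusion concerns discrete paths. A \emph{$\rho$-path} is a finite sequence whose consecutive points are at distance at most $\rho$. A set is \emph{$\rho$-connected} if any two of its points are joined by a $\rho$-path within the set. The maximal $\rho$-connected subsets of a set are its \emph{$\rho$-components}.

\begin{definition}[Cheeger--Kleiner \cite{CK}]\label{def:LL}
A map $f\colon X\to Y$ is \emph{Lipschitz light with constant $C$} if it is $C$-Lipschitz and, whenever $\rho>0$ and $W\subseteq Y$ has diameter at most $\rho$, each $\rho$-component of $f^{-1}(W)$ has diameter at most $C\rho$.
\end{definition}

\begin{theorem}[David, Theorem 1.5 of \cite{David}]\label{thm:main}
Suppose that $(X,d)$ has Nagata dimension $n<\infty$, with constant $c$, and that $0<\epsilon<1$. Then there is a Lipschitz light map $X^\epsilon\to\RR^n$ whose constant depends only on $n$, $c$, and $\epsilon$.

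Moreover, there is no Lipschitz light map $X^\epsilon\to\RR^m$ with $m<n$.
\end{theorem}

In the language of \cite{CK}, the Lipschitz dimension of $X^\epsilon$ equals the Nagata dimension of $X$. This fails for $\epsilon=1$, as the Heisenberg group shows \cite[Theorem 6.8]{GCD}. An application to branched quasisymmetric maps is given in \cite{David}. For recent work involving Lipschitz light maps and their large-scale relatives, see \cite{AM,HP}.

\subsection{Comparison with earlier work}
The only earlier proof that we know is David's. He builds a map to $\RR^n$ at each scale and then adds these maps, as Assouad did, but along scales so far apart that one term dominates the others. We keep this summation: Lemma \ref{lem:sum} is a compact form of the estimates in \cite[Section 3]{David}. What we replace is the map at a single scale, together with the proof of lightness.

David starts from coverings of Lang and Schlichenmaier \cite[Proposition 4.1]{LS} that are split into $n+1$ well-separated families, or colors. Their route from Definition \ref{def:nagata} to such a coloring uses a partition of unity, the nerve, its barycentric subdivision, and a Lebesgue number estimate for simplicial complexes \cite[Lemma 2.4 and Proposition 2.5]{LS}. David then enlarges the sets, attaches bump functions to them, and assigns a coordinate to every color but one. He proves lightness by treating the exceptional color separately and trapping a truncated path in a single set of another color.

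None of these steps is needed. Take any covering as in Definition \ref{def:nagata}. Each point is close to at most $n+1$ members, and its distance to one of them is $0$. The other $n$ distances, \emph{in increasing order}, will be its coordinates. The distance to any nearby member is then either $0$ or one of the coordinates. Along a path that escapes from a member, the distance to that member takes $n+1$ well-separated positive values. Two of them must occur in the same coordinate, so that coordinate cannot be nearly constant.

Sorting is of course an old device. The distance to the $k$th nearest point of a finite set is a standard function in computational geometry (see, e.g., \cite{RB}), and sorting barycentric coordinates is the usual way to locate a point in a barycentric subdivision. Our observation is that the sorted distances can themselves serve as the map, so that no complex or coloring has to be built.

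\subsection{Organization of the paper}
In Section \ref{sec:prelim} we fix notation and recall a covering of $\RR^m$, which is used only for the ``moreover'' statement. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}. No result from the literature is assumed.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basics}
Metric spaces and members of coverings are non-empty. Distances, diameters, and paths in $X$ refer to $d$ unless $X^\epsilon$ is mentioned. We write $\dist(x,B)=\inf_{b\in B}d(x,b)$; this is a $1$-Lipschitz function of $x$. The space $\RR^n$ carries the Euclidean norm $|\cdot|$, but we compute with $\|v\|=\max_k|v_k|$, which satisfies $\|v\|\leq|v|\leq\sqrt n\,\|v\|$. The space $\RR^0$ is a single point, of norm $0$.

\subsection{Coverings of Euclidean space}\label{sec:cubes}
We recall the standard reason why $\dim_N(\RR^m)\leq m$. For $i=0,\dots,m$, let $E_i$ consist of the points all of whose coordinates are at distance at least $\frac12$ from $i+(m+1)\ZZ$. Each of the $m$ coordinates of a point excludes at most one $i$, so these $m+1$ sets cover $\RR^m$. Each $E_i$ is a union of cubes of side $m$ whose mutual distances are at least $1$. All these cubes together therefore form an $m^{3/2}$-bounded covering with $\frac12$-multiplicity at most $m+1$. Dilating it gives $\dim_N(\RR^m)\leq m$, with constant $b=2m^{3/2}+1$.

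\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Fix $X$, $n$, $c$, and $\epsilon$ as in the theorem.

We begin with the ``moreover'' statement. It is a consequence of \cite[Corollary 3.5]{GCD} and \cite[Lemma 2.1]{LS}, but the usual pullback argument is short enough to include. Let $g\colon X^\epsilon\to\RR^m$ be Lipschitz light with constant $C\geq1$, and let $s>0$. By Section \ref{sec:cubes}, $\RR^m$ has a $bCs^\epsilon$-bounded covering $\mathcal W$ with $Cs^\epsilon$-multiplicity at most $m+1$. Cover $X$ by the $s$-components of the sets $g^{-1}(W)$, $W\in\mathcal W$. Each is $bCs^\epsilon$-connected in $X^\epsilon$, so by lightness its $d$-diameter is at most $(bC^2)^{1/\epsilon}s$. A subset of $X$ of diameter at most $s$ has image of diameter at most $Cs^\epsilon$. It therefore meets at most $m+1$ of the sets $g^{-1}(W)$, and at most one $s$-component of each. Thus $n=\dim_N(X)\leq m$.

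We turn to the construction of the map. Put
$$ A=2c+2 \qquad\text{and}\qquad \delta=\frac1{3n+2}. $$
The first lemma deals with a single scale.

\begin{lemma}\label{lem:sort}
For every $s>0$ there is a map $\phi\colon X\to[0,1]^n$ such that:
\begin{enumerate}[(i)]
\item $\|\phi(x)-\phi(y)\|\leq d(x,y)/s$ for all $x,y\in X$.
\item Every $\delta s$-connected set $K\subseteq X$ with $\diam(K)>As$ contains points $y,z$ with $d(y,z)\leq As$ and $\|\phi(y)-\phi(z)\|>2\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\B$ be a $2cs$-bounded covering of $X$ with $2s$-multiplicity at most $n+1$, and put $h_B(x)=\dist(x,B)/s$ for $B\in\B$. A ball of radius $s$ has diameter at most $2s$. So for each $x$, at most $n+1$ members $B$ satisfy $h_B(x)<1$, and at least one satisfies $h_B(x)=0$. List these values $h_B(x)$ in increasing order, with repetitions, and pad the list with $1$'s to length $n+1$:
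$$ 0=\phi_0(x)\leq\phi_1(x)\leq\dots\leq\phi_n(x)\leq1. $$
Set $\phi=(\phi_1,\dots,\phi_n)$. By construction,
\begin{equation}\label{eq:key}
\text{if } 0<h_B(x)<1, \text{ then } h_B(x) \text{ is one of the $n$ coordinates of } \phi(x).
\end{equation}

For (i), it suffices by symmetry to show that $\phi_k(x)\leq t$, where $t=\phi_k(y)+d(x,y)/s$. This is clear if $t\geq1$. If $t<1$, then at least $k+1$ members satisfy $h_B(y)\leq\phi_k(y)$. They all satisfy $h_B(x)\leq t$, and so $\phi_k(x)\leq t$.

For (ii), take any $B\in\B$ that meets $K$. The set $\{h_B<1\}$ has diameter at most $As$, so it does not contain $K$. Hence there is a $\delta s$-path in $K$ along which $h_B$ goes from $0$ to at least $1$, in steps of size at most $\delta$. This path contains points $y_0,\dots,y_n$ with
$$ 3i\delta<h_B(y_i)\leq(3i+1)\delta \qquad (i=0,\dots,n). $$
These $n+1$ values lie in $(0,1)$, and any two differ by more than $2\delta$. By \eqref{eq:key} and the pigeonhole principle, two of the points, say $y$ and $z$, have $h_B(y)=\phi_k(y)$ and $h_B(z)=\phi_k(z)$ with the same $k$. Thus $\|\phi(y)-\phi(z)\|>2\delta$. Both points lie in $\{h_B<1\}$, so $d(y,z)\leq As$. (When $n=0$, the point $y_0$ already contradicts \eqref{eq:key}, so no such $K$ exists.)
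\end{proof}

Now let $\theta=\min\{\epsilon,1-\epsilon\}$, and define $r>1$ by $r^\theta=1+2A/\delta$. For $j\in\ZZ$, let $\phi^j$ be the map of Lemma \ref{lem:sort} for $s=r^j$. Choose a base point $x_0\in X$ and set
\begin{equation}\label{eq:f}
f(x)=\sum_{j\in\ZZ}r^{j\epsilon}\bigl(\phi^j(x)-\phi^j(x_0)\bigr).
\end{equation}
The second lemma says that, at scale $r^j$, only the $j$th term matters.

\begin{lemma}\label{lem:sum}
The series \eqref{eq:f} converges absolutely. If $d(x,y)\leq Ar^j$, then
\begin{equation}\label{eq:sum}
\bigl\|f(x)-f(y)-r^{j\epsilon}\bigl(\phi^j(x)-\phi^j(y)\bigr)\bigr\|\leq\delta r^{j\epsilon}.
\end{equation}
\end{lemma}

\begin{proof}
Let $d(x,y)\leq Ar^j$. We bound $\|\phi^i(x)-\phi^i(y)\|$ by $1$ when $i<j$, and by $Ar^{j-i}$ when $i>j$, using Lemma \ref{lem:sort}(i). This gives
$$ \sum_{i\neq j}r^{i\epsilon}\|\phi^i(x)-\phi^i(y)\|
\leq r^{j\epsilon}\sum_{l\geq1}\bigl(r^{-\epsilon l}+Ar^{-(1-\epsilon)l}\bigr)
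\leq\frac{2A\,r^{j\epsilon}}{r^\theta-1}=\delta r^{j\epsilon}. $$
Taking $y=x_0$ and $j$ large proves convergence, and then the same inequality proves \eqref{eq:sum}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We check that $f\colon X^\epsilon\to\RR^n$ is Lipschitz light with constant $L=(Ar)^\epsilon/\delta$, which depends only on $n$, $c$, and $\epsilon$.

Given $x\neq y$, choose $j$ with $r^{j-1}<d(x,y)\leq r^j$. By \eqref{eq:sum},
$$ |f(x)-f(y)|\leq\sqrt n\,(1+\delta)\,r^{j\epsilon}\leq2\sqrt n\,r^\epsilon d(x,y)^\epsilon\leq L\,d(x,y)^\epsilon. $$

Next, let $W\subseteq\RR^n$ have diameter at most $\rho$, where $\rho>0$, and let $K$ be a $\rho$-component of $f^{-1}(W)$ in $X^\epsilon$. Choose $j$ with
$$ \delta r^{(j-1)\epsilon}<\rho\leq\delta r^{j\epsilon}. $$
Since $\rho^{1/\epsilon}\leq\delta r^j$, the set $K$ is $\delta r^j$-connected in $X$. If $\diam(K)>Ar^j$, then Lemma \ref{lem:sort}(ii) and \eqref{eq:sum} give points $y,z\in K$ with
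$$ |f(y)-f(z)|>2\delta r^{j\epsilon}-\delta r^{j\epsilon}\geq\rho, $$
which is impossible because $f(K)\subseteq W$. Hence the diameter of $K$ in $X^\epsilon$ is at most $(Ar^j)^\epsilon\leq L\rho$.
\end{proof}

\begin{remark}
Both $A^\epsilon/\delta$ and $r^\theta$ are at most $12(c+1)(n+1)$, so the proof gives the explicit bound
$$ L\leq\bigl(12(c+1)(n+1)\bigr)^{\max\{2,\,1/(1-\epsilon)\}}. $$
\end{remark}

\begin{thebibliography}{9}

\bibitem{AM}
R.~J.~Aliaga and R.~Medina,
\emph{Nagata dimension, separation modulus and stochastic embeddings into trees},
arXiv:2611.15672 (2026).

\bibitem{Assouad}
P.~Assouad,
\emph{Plongements lipschitziens dans $\RR^n$},
Bull. Soc. Math. France \textbf{111} (1983), 429--448.

\bibitem{CK}
J.~Cheeger and B.~Kleiner,
\emph{Realization of metric spaces as inverse limits, and bilipschitz embedding in $L_1$},
Geom. Funct. Anal. \textbf{23} (2013), 96--133.

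\bibitem{GCD}
G.~C.~David,
\emph{On the Lipschitz dimension of Cheeger--Kleiner},
Fund. Math. \textbf{253} (2021), 317--358.

\bibitem{David}
G.~C.~David,
\emph{A non-injective Assouad-type theorem with sharp dimension},
arXiv:2301.06467 (2023).

\bibitem{HP}
D.~Hume and H.~Patil,
\emph{Universal spaces for coarsely light maps},
arXiv:2611.18138 (2026).

\bibitem{LS}
U.~Lang and T.~Schlichenmaier,
\emph{Nagata dimension, quasisymmetric embeddings, and Lipschitz extensions},
Int. Math. Res. Not. (2005), no.~58, 3625--3655.

\bibitem{RB}
Y.~Reani and O.~Bobrowski,
\emph{Morse theory for the $k$-NN distance function},
arXiv:2403.12792 (2024).

\end{thebibliography}

\end{document}
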